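\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Embedding fractals in Euclidean spaces via subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\em fractal in a Euclidean space} is a non-empty compact set which is the union of its images under finitely many contractions of that space. Banakh, Nowak and Strobin proved that a compact metrizable space with an open uncountable zero-dimensional subspace is finite-dimensional if and only if it is homeomorphic to such a fractal, if and only if it carries a topological fractal structure of four maps with a doubling Kameyama metric. We give a short proof of this theorem. It rests on the observation that each uncountable zero-dimensional compact metrizable space is homeomorphic to a subshift of $\{0,1,2\}^\w$ containing $\{0,1\}^\w$.
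\end{abstract}
\maketitle

\section{Preliminaries}

In this paper we return to the problem of deciding which compact spaces are homeomorphic to fractals in Euclidean spaces. We begin with the terminology, which follows \cite{BNS}.

A map between metric spaces is {\em $L$-Lipschitz} if it multiplies distances by at most $L$. It is a {\em contraction} if this holds for some $L<1$. For a family $\F$ of self-maps of a set and $n\in\w=\{0,1,2,\dots\}$, let $\F^{\circ n}$ be the family of all compositions of $n$ members of $\F$. In particular, $\F^{\circ0}$ consists of the identity map.

A non-empty compact set $K\subset\IR^m$ is a {\em fractal in $\IR^m$} if $K=\bigcup_{f\in\F}f(K)$ for a finite family $\F$ of contractions of the Euclidean space $\IR^m$. A {\em topological fractal structure} on a compact Hausdorff space $X$ is a finite family $\F$ of continuous self-maps such that $X=\bigcup_{f\in\F}f(X)$ and every open cover of $X$ is refined by $\{f(X):f\in\F^{\circ n}\}$ for some $n$. By the Lebesgue Number Lemma, the last condition is automatic if $\F$ consists of contractions for a metric generating the topology of $X$.

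A metric has the {\em doubling property} if there is $N\in\IN$ such that every set $S$ has a cover by at most $N$ sets of diameter $\le\frac12\diam S$.

We shall use four classical facts.
\begin{itemize}
\item[(F1)] An uncountable compact metrizable space contains a topological copy of the Cantor set, and hence a copy of each zero-dimensional compact metrizable space \cite[6.5, 7.8]{Ke}.
\item[(F2)] A compact metrizable space is finite-dimensional if and only if it embeds into some $\IR^d$ (Menger and N\"obeling; see \cite[Chapters IV, V]{HW}).
\item[(F3)] The topological dimension of a compact metric space is at most its Hausdorff dimension (Szpilrajn; see \cite[Chapter VII]{HW}).
\item[(F4)] A real-valued $L$-Lipschitz function on a subset of a metric space has an $L$-Lipschitz extension to the whole space \cite{McS}.
\end{itemize}

Duvall and Husch \cite{DH} showed that the topological sum of a Cantor set and a finite-dimensional compact metrizable space is homeomorphic to a fractal in a Euclidean space. Uncountable zero-dimensional compacta were realized as attractors in \cite{BNS0} and \cite{DS}. Banakh, Nowak and Strobin \cite[Theorem 8.1]{BNS} then replaced the Cantor set in the result of Duvall and Husch by an arbitrary uncountable zero-dimensional compactum $Z$. Their proof places $Z$ in the square of the Cantor set by a Baire category argument, builds three maps of $Z$ out of three kinds of retractions, and classifies the images of all compositions of these maps. It also uses a theory of topological ultrafractals and Assouad's embedding theorem.

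Our aim is to prove their result, stated below as Theorem~\ref{t:main}, without these tools. The new ingredient is Theorem~\ref{t:shift}, which turns $Z$ into a subshift. After that, three of the four required maps simply write a digit in front of a sequence and pass to a nearest point of $Z$.

Several features of the proof come from \cite{BNS}: viewing $Z$ as a Cantor set with clopen pieces attached at the nodes of the binary tree, the roles of the four maps, and the use of dyadic cubes both to cover the rest of the space and to check the doubling property. Covering a finite-dimensional compactum by a Lipschitz image of a Cantor set goes back to \cite{DH}. Nearest-point retractions are standard \cite[2.8]{Ke}, and Balka and Keleti \cite{BK} used them, as we do, to produce Lipschitz surjections. The link between subshifts and sets covered by their own contracted copies is the subject of Falconer's paper \cite{Fa}.

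\section{Realizing zero-dimensional compact spaces as subshifts}

In this section we work in the product space $T=\{0,1,2\}^\w$ and its subspace $C=\{0,1\}^\w$. Concatenation of sequences is written as juxtaposition. For a finite word $w$, we denote by $|w|$ its length and by $[w]$ the set of sequences in $T$ that begin with $w$. A word is {\em binary} if it does not contain the digit $2$. A closed set $S\subset T$ is a {\em subshift} if $i\alpha\in S$ implies $\alpha\in S$ for every digit $i$ and every $\alpha\in T$.

\begin{theorem}\label{t:shift}
Each uncountable zero-dimensional compact metrizable space $Z$ is homeomorphic to a subshift $S\subset T$ which contains $C$ and meets $[2]$.
\end{theorem}

\begin{proof}
Fix a compatible metric on $Z$. By (F1), each uncountable clopen set $U\subset Z$ contains three distinct points all of whose neighborhoods are uncountable. Taking small clopen neighborhoods of two of them, we split $U$ into three uncountable clopen sets, two of which are as small as we wish. So, starting with $U_\emptyset=Z$, we can choose for all binary words $w$ partitions into uncountable clopen sets
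$$U_w=U_{w0}\sqcup U_{w1}\sqcup V_w,\qquad \diam U_{w0},\ \diam U_{w1}\le 2^{-|w|}.$$
For $\alpha\in C$, the sets $U_w$ indexed by the initial segments of $\alpha$ have exactly one common point $z_\alpha$. The space $Z$ is the disjoint union of the sets $V_w$ and the singletons $\{z_\alpha\}$.

All the spaces $V_w$ are uncountable, compact and zero-dimensional, so by (F1) each of them embeds into $C$ and into any other one. By induction on $|w|$, choose topological embeddings $h_w:V_w\to C$ whose images $A_w=h_w(V_w)$ satisfy
$$A_{iw}\subset A_w\quad\mbox{for }i\in\{0,1\}.$$
Note that here the digit $i$ stands {\em in front of} $w$. Define $h:Z\to T$ by
$$h(z_\alpha)=\alpha\ \mbox{ for }\alpha\in C,\qquad h(z)=w\,2\,h_w(z)\ \mbox{ for }z\in V_w.$$
This map is injective, since $w$ can be read off as the part of $h(z)$ preceding the digit $2$. It is continuous on each open set $V_w$. It is also continuous at each point $z_\alpha$, because $h(U_w)\subset[w]$ for all $w$. By compactness, $h$ is a homeomorphism of $Z$ onto the closed set
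$$S=C\cup\bigcup_w w\,2\,A_w,$$
which contains $C$ and meets $[2]$. Erasing the first digit sends $C$ and $2A_\emptyset$ into $C$, and sends $iw2A_{iw}$ into $w2A_w$. Hence $S$ is a subshift.
\end{proof}

For $\lambda\in(0,1)$, the topology of $T$ is generated by the metric $\rho_\lambda(\alpha,\beta)=\lambda^n$, where $n$ is the least index with $\alpha_n\ne\beta_n$. The following lemma is well known (see \cite{BK}); we include the proof.

\begin{lemma}\label{l:ret}
For every non-empty closed set $F\subset T$ there is a retraction $r_F:T\to F$ which is $1$-Lipschitz with respect to $\rho_\lambda$.
\end{lemma}

\begin{proof}
Let $r_F(\alpha)$ be the lexicographically least among the points of $F$ nearest to $\alpha$. Let $w$ be the longest common initial segment of two distinct sequences $\alpha,\beta$. If $F$ meets $[w]$, then both $r_F(\alpha)$ and $r_F(\beta)$ lie in $[w]$, a set of diameter $\rho_\lambda(\alpha,\beta)$. Otherwise each point of $F$ is equidistant from $\alpha$ and $\beta$, and so $r_F(\alpha)=r_F(\beta)$.
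\end{proof}

\section{Estimating the Kameyama pseudometrics}

Let $\F$ be a topological fractal structure on $X$ and let $\lambda\in(0,1)$. For $g\in\bigcup_{n\in\w}\F^{\circ n}$ put $o(g)=\sup\{n:g\in\F^{\circ n}\}$, with the convention $\lambda^\infty=0$. A {\em chain} from $x$ to $y$ is a finite sequence $g_1,\dots,g_m$ of such maps with $x\in g_1(X)$, $y\in g_m(X)$ and $g_j(X)\cap g_{j+1}(X)\neq\emptyset$ for $j<m$. Kameyama \cite{Kam} introduced the pseudometric
$$p^\F_\lambda(x,y)=\inf\Big\{\sum_{j=1}^m\lambda^{o(g_j)}: g_1,\dots,g_m\mbox{ is a chain from $x$ to $y$}\Big\}.$$
Each $f\in\F$ is $\lambda$-Lipschitz for $p^\F_\lambda$, since composing with $f$ takes chains to chains and $o(f\circ g)\ge o(g)+1$. We need three more standard properties.

\begin{lemma}\label{l:Kam}
The pseudometric $p=p^\F_\lambda$ has the following properties.
\begin{itemize}
\item[(a)] $\diam_p g(X)\le\lambda^n$ for all $g\in\F^{\circ n}$.
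\item[(b)] If $\rho\le1$ is a metric on $X$ for which all maps in $\F$ are $\lambda$-Lipschitz, then $\rho\le p$.
\item[(c)] If $p$ is a metric, then it generates the topology of $X$, and $X$ is finite-dimensional.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the chain consisting of $g$ alone. For (b), note that $\diam_\rho g(X)\le\lambda^{o(g)}$ and apply the triangle inequality along a chain.

To prove (c), observe that the sets $g(X)$, $g\in\F^{\circ n}$, form a finite closed cover of $X$. Those which contain a given point $x$ therefore cover a neighborhood of $x$, and on this neighborhood $p(x,\cdot)\le\lambda^n$ by (a). So the identity map $X\to(X,p)$ is continuous, and by compactness it is a homeomorphism. For every $n$ the space $(X,p)$ is covered by at most $|\F|^n$ sets of diameter $\le\lambda^n$. Hence its Hausdorff dimension is finite, and (F3) applies.
\end{proof}

\section{Characterizing Euclidean fractals with a zero-dimensional part}

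Now we are ready to prove the theorem of Banakh, Nowak and Strobin.

\begin{theorem}\label{t:main}
Let $X$ be a compact metrizable space which has an open uncountable zero-dimensional subspace $Z$. Then the following are equivalent:
\begin{enumerate}
\item $X$ is finite-dimensional;
\item $X$ is homeomorphic to a fractal in some Euclidean space;
\item there are a topological fractal structure $\F$ on $X$ consisting of four contractions and a number $\lambda\in(0,1)$ such that $p^\F_\lambda$ is a metric with the doubling property.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\Ra(1)$ and $(3)\Ra(1)$ follow from (F2) and Lemma~\ref{l:Kam}(c), respectively. Assuming (1), we shall prove (3) and (2) in three steps.

First we shrink $Z$. By the Lindel\"of property, some point $z\in Z$ has only uncountable neighborhoods. Take a compact neighborhood $N\ne X$ of $z$ with $N\subset Z$, and replace $Z$ by a relatively clopen subset of $Z$ that contains $z$ and lies in $N$. Now $Z$ is clopen in $X$, and $Y=X\setminus Z$ is compact and non-empty.

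By Theorem~\ref{t:shift}, we can identify $Z$ with a subshift of $T$ which contains $C$ and meets $[2]$. By (F2), we can identify $Y$ with a subset of a cube $[0,\frac12]^d$, where $d\ge1$. Put $\lambda=2^{-1/d}$ and let $\|\cdot\|$ denote the maximum norm. The topology of $X=Y\sqcup Z$ is generated by the metric
$$\rho(x,y)=\begin{cases}\rho_\lambda(x,y)&\mbox{if }x,y\in Z,\\ \|x-y\|&\mbox{if }x,y\in Y,\\ 1&\mbox{otherwise.}\end{cases}$$

\smallskip
\noindent{\bf Step 1: Defining the four contractions.}
Binary expansions give a surjection
$$q:C\to[0,\tfrac12]^d,\qquad q(\alpha)=\sum_{k=0}^\infty 2^{-k-2}\,(\alpha_{dk},\dots,\alpha_{dk+d-1}).$$
The sets $Q_w=q(C\cap[w])$, for binary words $w$ of length $dk$, are the closed cubes of side $2^{-k-1}$ in the standard subdivision of $[0,\frac12]^d$. If $\rho_\lambda(\alpha,\beta)=\lambda^n$ and $dk\le n<d(k+1)$, then $q(\alpha)$ and $q(\beta)$ lie in one of these cubes, so
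$$\|q(\alpha)-q(\beta)\|\le2^{-k-1}=\lambda^{d(k+1)}\le\lambda^{n+1}.$$
Thus $q$ is $\lambda$-Lipschitz, and $B=q^{-1}(Y)$ is a non-empty closed subset of $C\subset Z$.

Let $c:X\to Z$ be the map which is the identity on $Z$ and sends $Y$ to a single point. It is $1$-Lipschitz. Using the retractions of Lemma~\ref{l:ret}, define self-maps of $X$ by
$$f_i(x)=r_Z\big(i\,c(x)\big)\ \mbox{ for }i\in\{0,1,2\},\qquad f_3=q\circ r_B\circ c,$$
and let $\F=\{f_0,f_1,f_2,f_3\}$. Writing a digit in front of sequences multiplies their distances by $\lambda$, so all four maps are $\lambda$-Lipschitz for $\rho$. They are distinct, as their images lie in $[0]$, $[1]$, $[2]$ and $Y$, respectively.

For a word $w=w_1\dots w_n$ in the digits $0,1,2$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. If $i\alpha\in Z$, then $\alpha\in Z$ because $Z$ is a subshift, and therefore $f_i(\alpha)=i\alpha$. By induction, $w\alpha\in Z$ implies $\alpha\in Z$ and $f_w(\alpha)=w\alpha$. Hence
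\begin{equation}\label{eq:Z}
Z\cap[w]\subset f_w(X).\tag{A}
\end{equation}
Since $f_3=q$ on $B$, for each binary word $w$ of length divisible by $d$ we also get
\begin{equation}\label{eq:Y}
Y\cap Q_w=f_3(B\cap[w])\subset f_3\circ f_w(X).\tag{B}
\end{equation}
Taking $|w|=1$ in \eqref{eq:Z} and $w=\emptyset$ in \eqref{eq:Y}, we see that $X=\bigcup_{f\in\F}f(X)$. So $\F$ is a topological fractal structure on $X$.

\smallskip
\noindent{\bf Step 2: Checking the doubling property.}
Let $p=p^\F_\lambda$. By Lemma~\ref{l:Kam}, $\rho\le p\le1$, so $p$ is a metric. Given $S\subset X$ with $\delta=\diam_pS>0$, choose $k\ge1$ such that $2^{1-k}\le\delta<2^{2-k}$. Then
$$\diam_\rho S<2^{2-k}=\lambda^{d(k-2)}=8\cdot2^{-k-1}.$$
Consider words $w$ of length $dk$. The sequences in $S\cap Z$ agree at all indices $n<d(k-2)$, so $S\cap Z$ is covered by at most $3^{2d}=9^d$ of the sets $Z\cap[w]$. The diameter of $S\cap Y$ is less than $8$ times the side of the cubes $Q_w$, so $S\cap Y$ is covered by at most $9^d$ of the sets $Y\cap Q_w$. By \eqref{eq:Z}, \eqref{eq:Y} and Lemma~\ref{l:Kam}(a), each of these at most $2\cdot9^d$ sets has $p$-diameter $\le\lambda^{dk}=2^{-k}\le\delta/2$. This proves (3).

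\smallskip
\noindent{\bf Step 3: Embedding $X$ into $\IR^{2d}$.}
Let $u_0,\dots,u_{2d-1}$ be the standard basis of $\IR^{2d}$. Define $e:X\to\IR^{2d}$ by
$$e(\alpha)=\sum_{n=0}^\infty\alpha_n\lambda^n\,u_{n\bmod 2d}\ \mbox{ for }\alpha\in Z,\qquad e(y)=(y,-1,\dots,-1)\ \mbox{ for }y\in Y.$$
Suppose that $\alpha,\beta\in Z$ first differ at the index $n$. Since $\lambda^{2d}=\frac14$, every coordinate of $e(\alpha)-e(\beta)$ has absolute value at most
$$2\lambda^n(1+\tfrac14+\tfrac1{16}+\cdots)=\tfrac83\lambda^n,$$
while the coordinate with index $n\bmod 2d$ has absolute value at least
$$\lambda^n-2\lambda^n(\tfrac14+\tfrac1{16}+\cdots)=\tfrac13\lambda^n.$$
On $Y$ the map $e$ is an isometry. Finally, $e(Z)\subset[0,\frac83]^{2d}$, so $1\le\|e(y)-e(\alpha)\|\le4$ for $y\in Y$ and $\alpha\in Z$. Altogether,
$$\tfrac13\rho(x,y)\le\|e(x)-e(y)\|\le4\rho(x,y)\quad\mbox{for all }x,y\in X.$$
Thus $e$ is a homeomorphism of $X$ onto $K=e(X)$.

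Choose $m$ with $12\sqrt{2d}\,\lambda^m<1$. For $g\in\F^{\circ m}$, each coordinate of the map $e\circ g\circ e^{-1}:K\to K$ is $12\lambda^m$-Lipschitz with respect to the maximum norm, and hence with respect to the Euclidean norm. Extending the coordinates by (F4), we obtain a map $\bar g:\IR^{2d}\to\IR^{2d}$ with Euclidean Lipschitz constant at most $12\sqrt{2d}\,\lambda^m<1$. Since $X=\bigcup_{g\in\F^{\circ m}}g(X)$, we have $K=\bigcup_{g\in\F^{\circ m}}\bar g(K)$. So $K$ is a fractal in $\IR^{2d}$, which proves (2).
\end{proof}

\section{An Open Problem}

The proof shows that if a space $X$ as in Theorem~\ref{t:main} embeds into $\IR^d$, then it is homeomorphic to a fractal in $\IR^{2d}$. We made no attempt to economize on the dimension, and we do not know whether it has to grow at all.

\begin{problem}
Let $X$ be a compact subset of $\IR^d$ with a relatively open uncountable zero-dimensional subspace. Is $X$ homeomorphic to a fractal in $\IR^d$?
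\end{problem}

\end{document}
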